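\documentclass[twocolumn,amsmath,amssymb,prb]{revtex4}

\begin{document}

\title{The random anisotropy model at large $N$: spin-glass order and critical behavior at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lattice random-anisotropy O($N$) model in the limit $N\to\infty$, at every temperature, in every dimension $d\geq3$, and for a general mixture of anisotropies of even rank. Starting from the Parisi formula of Ben Arous and Kivimae, we prove that the magnetization is continuous and we classify all states with zero magnetization and infinite susceptibility. There are three classes. One contains the transition found at zero temperature by Mouhanna and Tarjus. Another has the critical isotherm and correlations of the pure model, and it terminates the ferromagnetic phase at arbitrarily low temperature for an open set of disorder distributions. The third is multicritical. In $d=3$, weak disorder of lowest rank $p\geq4$ produces quasi-long-range order, with correlations decaying as $r^{-1/(p-2)}$. Finally, we show that the ``glassy paramagnet'' of the zero-temperature theory is a spin glass with a nonzero Edwards-Anderson parameter.
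\end{abstract}

\maketitle

\section{Introduction}

Amorphous magnets are commonly modeled by O($N$) spins with ferromagnetic exchange and a random on-site anisotropy.\cite{harris} Such disorder destroys ferromagnetism below four dimensions.\cite{pelcovits} The proposed replacements include a phase of infinite susceptibility\cite{aharony} and a spin glass,\cite{pelcovits,goldschmidt,khurana} the evidence for the latter being disputed.\cite{fisher} Near $d=4$, the functional renormalization group (FRG) gives quasi-long-range order (QLRO) only for $N<9.44\ldots$\cite{feldman,tissier,ledoussal}

The large-$N$ limit was analyzed by Mouhanna and Tarjus,\cite{MT} who combined Schwinger-Dyson equations with the FRG at zero temperature. They found a glassy ferromagnet and a glassy paramagnet, separated for $d>4$ by a transition with the unusual exponent $\beta=3/4$. They found neither spin-glass order nor QLRO. Their explicit solution uses one disorder variance, which they take to be generic.

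There have been two relevant advances since. Ben Arous and Kivimae\cite{BK1,BK2} proved a Parisi formula for elastically coupled spherical spin glasses, which covers the present model on a \emph{finite} lattice. Vijay, Kim, and Lee\cite{VKL} applied the replica method to a model with random bonds and plaquettes, whose uniform saddle point is that of the present model with ranks two and four. They obtained finite-temperature phase diagrams with one-step, full, and mixed replica-symmetry breaking (RSB), and with ferromagnetism only for $d>4$.

Here we take the infinite-volume limit of the Parisi formula and determine the critical behavior for general disorder. The pattern of RSB is then unknown, and we make no ansatz for it. Instead we show that the long-distance physics depends on a single feature of the overlap distribution: whether it has an atom at zero. This leads to a complete list of critical states. The list contains the transition of Ref.~\onlinecite{MT}, now proved at nonzero temperature, a different low-temperature transition that is equally generic, and a phase with QLRO in $d=3$. To our knowledge the classification and the last two phenomena are new. We also prove that there is spin-glass order, and explain why it was missed in Ref.~\onlinecite{MT}.

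\section{Model and phase diagram}
\label{sec_model}

We place spins $\sigma_i\in\mathbb R^N$ with $\sigma_i^2=N$ on a periodic hypercubic lattice of side $L$, in dimension $d\geq3$. The energy is
\begin{equation}
\begin{aligned}
H={}&\frac12\sum_{\langle ij\rangle}(\sigma_i-\sigma_j)^2-\sum_i\mathcal V_i(\sigma_i)\\
&-\sum_i\big(h\sqrt N\,\sigma_i^1+\sqrt s\,b_i\cdot\sigma_i\big).
\end{aligned}
\end{equation}
The $\mathcal V_i$ are independent centered Gaussian potentials with
\begin{equation}
\overline{\mathcal V_i(\sigma)\mathcal V_i(\sigma')}=NR\Big(\frac{\sigma\cdot\sigma'}N\Big),\quad
R(u)=\!\!\sum_{n=2,4,\dots}\!\!\Delta_nu^n .
\end{equation}
We assume $\Delta_n\geq0$ and a radius of convergence larger than $1$. We exclude the degenerate case of a purely quadratic $R$, and call $p$ the smallest $n\geq4$ with $\Delta_n>0$. The $b_i$ are independent standard Gaussian vectors, so that $s$ is the source conjugate to spin-glass order.

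The magnetization, the Edwards-Anderson parameter, and the correlation function are
\begin{equation}
m=\frac{\overline{\langle\sigma_i^1\rangle}}{\sqrt N},\quad
Q=\frac{\overline{\langle\sigma_i\rangle^2}}N,\quad
C(r)=\frac{\overline{\langle\sigma_0\cdot\sigma_r\rangle}}N .
\end{equation}
We take $N\to\infty$, then $L\to\infty$, then $s\to0^+$. ``Zero field'' means $h\to0^+$ afterwards. The temperature $T>0$ is arbitrary, and zero temperature is reached last, as in Ref.~\onlinecite{MT}. The inverse susceptibility is $y=h/m$, or its limit in zero field, and $S(k)$ is the Fourier transform of $C$.

With $\epsilon(k)=2\sum_\mu(1-\cos k_\mu)$ and $\int_k$ the average over the Brillouin zone, let
\begin{equation}
I_n(y)=\int_k\frac1{[\epsilon(k)+y]^n},\qquad \Delta_B=I_2(0)R''(0).
\end{equation}
The pure model orders at $T_c=1/I_1(0)$. For $d=3,4$, where $I_2(0)=\infty$, we set $\Delta_B=0$ if $\Delta_2=0$. We write $f\asymp g$ if $f/g$ stays between two positive constants and $f\simeq g$ if $f/g\to1$. Two functions $R$ are close if their second derivatives are uniformly close on $[0,1]$.

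We first state the results.

\medskip\noindent\textbf{Theorem 1.} \emph{The above limits exist. The quantities $m$, $y$, and $Q$ are continuous in $(T,h,R)$, including at $h=0$, and}
\begin{equation}
Q=1-TI_1(y).
\label{eq_Q}
\end{equation}
\emph{In zero field, $y=0$ requires $\Delta_B\leq1$ and}
\begin{equation}
R(1/2)\leq T_c^2/2,
\label{eq_massless}
\end{equation}
\emph{while $m>0$ requires $y=0$, $d\geq5$, $T<T_c$, and $\Delta_B<1$. Every state with $T<T_c$ and $m=0$ is a spin glass, with $Q\geq1-T/T_c$ and broken replica symmetry.}

\medskip
In particular, the magnetization never jumps. For a large family of models the phase diagram is explicit.

\medskip\noindent\textbf{Theorem 2.} \emph{Suppose that one of the following holds on $[0,1]$:}

(i) \emph{$R''R''''\geq\frac32R'''^2$, which is true if $R''\leq\frac32R''(0)$;}

(ii) \emph{$d=3,4$ and $R''\leq\kappa_d$, where $\kappa_d>0$ depends only on $d$;}

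(iii) \emph{$d\geq5$ and $I_2(0)R''\leq1$.}

\noindent\emph{If $\Delta_B>1$, define $y_g$ by $I_2(y_g)R''(0)=1$; otherwise let $y_g=0$. Set $T_g=1/I_1(y_g)$. In zero field, $m=Q=0$ for $T\geq T_g$. For $T<T_g$ one has $y=y_g$ and $Q=1-T/T_g$, and if $d\geq5$ and $\Delta_B<1$,}
\begin{equation}
m^2=\max_{0\leq q\leq1-T/T_c}\big[q-I_2(0)R'(q)\big]>0 .
\label{eq_m}
\end{equation}

Our main result needs none of the conditions (i)--(iii). Call a zero-field state \emph{critical} if $m=y=0$. By Theorem 1, this includes every boundary point of the ferromagnetic phase. Let $w$ be the weight of zero overlap in the Parisi measure, which is defined in Sec.~\ref{sec_formalism}.

\medskip\noindent\textbf{Theorem 3.} \emph{Consider any critical state.}

(a) \emph{If $w>0$, then $T\leq\epsilon(k)S(k)\leq T/w$, and in a small field}
\begin{equation}
m^2\asymp\big[I_1(0)-I_1(y)\big]\big[1-I_2(y)R''(0)\big].
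\label{eq_eosA}
\end{equation}
\emph{We call this class A if $\Delta_B<1$ and class C if $\Delta_B=1$.}

(b) \emph{If $w=0$ (class B), then either $d\geq5$ and $\Delta_B=1$, or $d\leq4$ and $\Delta_2=0$. For all nearby $(T,h,R)$ the equation of state is exactly}
\begin{equation}
\frac1{I_2(y)}=R''(q_0),\qquad m^2=q_0-\frac{R'(q_0)}{R''(q_0)},
\label{eq_eosB}
\end{equation}
\emph{with a small parameter $q_0\geq0$, and $m=0$ if $q_0=0$. For $d\leq4$, class B is an open phase among models with $\Delta_2=0$, in which, as $|r|\to\infty$,}
\begin{align}
C(r)&\simeq\Gamma\Big(\frac{p-1}{p-2}\Big)\Big[\frac{8\pi}{p(p-1)\Delta_p|r|}\Big]^{\frac1{p-2}}&&(d=3),
\label{eq_qlro3}\\
C(r)&\asymp(\ln|r|)^{-\frac1{p-2}}&&(d=4).
\label{eq_qlro4}
\end{align}

The resulting exponents are listed in Table~\ref{tab}. All three classes occur, as shown in Sec.~\ref{sec_which}. For example, take $R=\Delta_2u^2+\Delta_4u^4$, $d\geq5$, and any $T<T_c$. As the disorder grows, ferromagnetism ends in class B if $\Delta_4/\Delta_2\leq1/12$, and in class A if $\Delta_4/\Delta_2>16T_c^2I_2(0)-4$. In $d=3$, the QLRO of Eq.~(\ref{eq_qlro3}) holds at all $T<T_c$ when $\Delta_2=0$ and $R''(1)\leq\kappa_3$.

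\begin{table}[t]
\caption{Exponents defined by $h\sim m^\delta$ and $S(k)\sim k^{-4+\bar\eta}$, up to logarithms in $d=4$ and $6$. For class B in $d=4$, see Eq.~(\ref{eq_qlro4}). The transition of Ref.~\onlinecite{MT} is class B with $p=4$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
Class & $d$ & $\delta$ & $\bar\eta$\\ \hline
A & $3$ & $5$ & $2$\\
A & $\geq4$ & $3$ & $2$\\
B & $3$ & $4p-7$ & $(p-1)/(p-2)$\\
B & $5$ & $(5p-9)/(p-1)$ & $1/(p-2)$\\
B & $\geq6$ & $(3p-5)/(p-1)$ & $2/(p-2)$\\
C & $5$ & $7/3$ & $2$\\
C & $\geq6$ & $2$ & $2$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Variational formalism for the large-$N$ limit}
\label{sec_formalism}

\subsection{Free energy on a finite lattice}

In this subsection $\int_k$ is the average over the $L^d$ momenta. Let $K$ be the inverse function of $I_1$ and
\begin{equation}
W(\chi)=-K'(\chi)=1/I_2(K(\chi)).
\end{equation}
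Both functions are strictly decreasing. For a probability measure $\zeta$ with compact support in $[0,1)$, we call $q_0$ and $q_1$ the smallest and largest points of the support, and we set $x(q)=\zeta([0,q])$ and
\begin{equation}
\chi(q)=\frac1T\int_q^1x(u)\,du,\qquad y(q)=K(\chi(q)).
\end{equation}
The function $\chi$ is concave and nonincreasing. It is constant on $[0,q_0]$, affine on each gap of the support, and equal to $(1-q)/T$ beyond $q_1$. Define
\begin{equation}
\begin{aligned}
2\mathcal B[\zeta]={}&\ln(2\pi T)+\frac{h^2}{T[\epsilon(0)+y(0)]}+\frac{(1-q_*)y(q_*)}T\\
&-\int_k\ln[\epsilon(k)+y(q_*)]+\frac1T\int_0^{q_*}y(q)\,dq\\
&+\frac1{T^2}\int_0^1x(q)[s+R'(q)]\,dq,
\end{aligned}
\label{eq_B}
\end{equation}
which does not depend on $q_*\in[q_1,1)$. This is a lattice version of the Crisanti-Sommers functional.\cite{CS} With $m=h/y(0)$, define also
\begin{equation}
\begin{gathered}
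F(q)=a+R'(q)-\int_0^qW(\chi(u))\,du,\\
a=s+m^2W(\chi(0)),\qquad \Phi(q)=\int_0^qF(u)\,du .
\end{gathered}
\label{eq_F}
\end{equation}

We use two theorems of Ben Arous and Kivimae on $f_N=\overline{\ln Z}/(NL^d)$.

(BK1) As $N\to\infty$, $f_N\to\min\mathcal B$. The minimizer is unique, and it is supported on the set where its function $\Phi$ is maximal (Theorems 1.13 and 1.14 of Ref.~\onlinecite{BK2}).

(BK2) If $\epsilon(k)$ is replaced by any even nonnegative dispersion, then $\lim f_N\leq\mathcal B[\zeta]$ for every $\zeta$ (Theorem 1.6 of Ref.~\onlinecite{BK1}, with a site-independent trial function).

\subsection{Self-consistent equations in infinite volume}

For $L=\infty$, $K$ and $W$ are continuous on $(0,\chi_c]$, where $\chi_c=I_1(0)=1/T_c$. At the endpoint $K$ vanishes and $W$ equals $W_c=1/I_2(0)$, which is zero for $d\leq4$. We say that $(\zeta,m)$, with $m\geq0$, is a \emph{solution} if
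\begin{equation}
\begin{gathered}
\chi(0)\leq\chi_c,\qquad h=m\,y(0),\qquad m^2\leq q_0,\\
\Phi=\max_{[0,1)}\Phi\quad\text{on the support of }\zeta .
\end{gathered}
\label{eq_solution}
\end{equation}

\noindent\textbf{Lemma 1.} \emph{For $h,s\geq0$ there is exactly one solution, and it is continuous in $(T,h,s,R)$, with weak convergence for $\zeta$. The magnetization is $m$, and $y=y(0)$. Moreover $Q=1-T\chi(0)=\int q\,d\zeta$ and}
\begin{equation}
\begin{gathered}
C(r)=m^2+\int_{m^2}^1g(r;y(q))\,dq,\\
g(r;y)=\frac1{I_2(y)}\int_k\frac{\cos k\cdot r}{[\epsilon(k)+y]^2}.
\end{gathered}
\label{eq_C}
\end{equation}

The proof is in Appendices~\ref{appA} and \ref{appB}. We call $\zeta$ the Parisi measure. Replica symmetry is broken when $\zeta$ is not a single atom.

At any maximizer of $\Phi$ one has $F=0$ and $F'\leq0$. This includes a maximizer at $q=0$, because $F(0)=a\geq0$. At $q_0$, with $W_0=W(\chi(0))=1/I_2(y)$, these conditions read
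\begin{equation}
(q_0-m^2)W_0=s+R'(q_0),\qquad R''(q_0)\leq W_0 .
\label{eq_edge}
\end{equation}

We will also need to compare two measures $\zeta$ and $\tilde\zeta$. Let $D=\tilde\chi-\chi$, which vanishes near $q=1$. For $G\in C^2[0,1)$, two integrations by parts give
\begin{equation}
\frac1T\int G\,d(\zeta-\tilde\zeta)=G'(0)D(0)+\int_0^1G''D\,dq .
\label{eq_parts}
\end{equation}
Apply this to $G=\Phi-\tilde\Phi$, for two solutions with the same $T$ and $R$. Since $W$ decreases, we obtain
\begin{equation}
\begin{aligned}
&(a-\tilde a)D(0)=\int_0^1|W(\chi)-W(\tilde\chi)|\,|D|\,dq\\
&\quad+\frac1T\int(\max\Phi-\Phi)\,d\tilde\zeta+\frac1T\int(\max\tilde\Phi-\tilde\Phi)\,d\zeta .
\end{aligned}
\label{eq_compare}
\end{equation}
All three terms on the right are nonnegative. In the rest of the main text $s=0$.

\subsection{Proof of Theorem 1}

Existence, continuity, and Eq.~(\ref{eq_Q}) follow from Lemma 1. Let $h=0$.

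If $m>0$, then $y=0$ and $q_0>0$. Equation~(\ref{eq_edge}) gives $R''(0)<R''(q_0)\leq W_c$, so that $d\geq5$ and $\Delta_B<1$. Also $\chi_c=\chi(q_0)\leq(1-q_0)/T$, so $T<T_c$.

If $m=0$, Eq.~(\ref{eq_edge}) gives $R'(q_0)\geq q_0R''(q_0)$. Since $R'$ is strictly convex and $R'(0)=0$, this forces $q_0=0$. For $T<T_c$ the mean of $\zeta$ is $Q\geq1-T/T_c>0$, so $\zeta$ is not a single atom.

Finally let $y=0$. Then $R''(0)\leq W_c$, that is, $\Delta_B\leq1$. Use Eq.~(\ref{eq_parts}) with $G=\Phi$ and $\tilde\chi=\min(\chi,\chi_c/2)$. The corresponding $\tilde\zeta$ is obtained by moving all the mass below the point where $\chi=\chi_c/2$ up to that point. The left-hand side is nonnegative and $aD(0)\leq0$, so
\begin{equation}
\int_0^1R''\Big(\chi-\frac{\chi_c}2\Big)_+dq\leq\int_0^1W(\chi)\Big(\chi-\frac{\chi_c}2\Big)_+dq .
\end{equation}
By concavity $\chi\geq\chi_c(1-q)$, so the first integral is at least $\chi_cR(1/2)$. The inequality $I_2\geq I_1^2$ gives $W\leq\chi^{-2}$, so the second is at most $1/(2\chi_c)$. This proves Eq.~(\ref{eq_massless}).

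\section{The marginal solution}

\subsection{Concavity and absence of gaps}

Define $\chi_*(q)$ and $y_*(q)=K(\chi_*(q))$ by
\begin{equation}
W(\chi_*(q))=\max\{R''(q),W_c\}.
\end{equation}
Where $y_*>0$, this is the condition $I_2(y_*)R''(q)=1$ of a vanishing replicon. Since $F'=R''-W(\chi)$,
\begin{equation}
F'(q)>0\quad\Longleftrightarrow\quad\chi(q)>\chi_*(q).
\label{eq_sign}
\end{equation}
The next two lemmas adapt a known feature of the single-site spherical model, where the concavity of $R''^{-1/2}$ controls full RSB.\cite{nieuwenhuizen,talagrand,JT}

\medskip\noindent\textbf{Lemma 2.} \emph{If one of the conditions} (i)--(iii) \emph{holds on $[0,b]$, then $\chi_*$ is concave on $[0,b]$.}

\medskip
\emph{Proof.} The function $\chi_*$ is continuous, and it is constant as long as $y_*=0$. This settles (iii). Where $y_*>0$, differentiation gives $y_*'=I_2R'''/(2I_3R'')$ and
\begin{equation}
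-\chi_*'=\frac{R'''}{|W'(\chi_*)|}=\frac{R'''I_2^3}{2I_3}\geq0,
\label{eq_slope}
\end{equation}
with the $I_n$ evaluated at $y_*$. The logarithmic derivative of this expression is
\begin{equation}
\frac{R''''}{R'''}-\theta\,\frac{R'''}{R''},\qquad \theta=3-\frac{3I_2I_4}{2I_3^2}.
\end{equation}
It therefore suffices that $R''R''''\geq\theta R'''^2$. The Cauchy-Schwarz inequality gives $\theta\leq3/2$, which settles (i).

Applied to the power series of $R'''$, together with $n^2\leq2n(n-1)$ for $n\geq2$, the same inequality gives
\begin{equation}
R'''^2\leq2\,[R''-R''(0)]\,R''''.
\end{equation}
This proves the sufficient condition quoted in (i). It also shows that $R''R''''\geq R'''^2/2$ for every $R$. As $y\to0$, $\theta\to0$ in $d=3$ and $\theta\to-\infty$ in $d=4$ (Appendix~\ref{appC}). Hence $\theta\leq1/2$ whenever $R''=1/I_2(y_*)$ is below some $\kappa_d>0$, which settles (ii). $\square$

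\medskip\noindent\textbf{Lemma 3.} \emph{If $q'<q''$ lie in the support of the Parisi measure and $\chi_*$ is concave on $[q',q'']$, then $W(\chi)=R''$ on all of $[q',q'']$.}

\medskip
\emph{Proof.} It is enough to show that $\Phi$ is constant there. If not, take a maximal open subinterval on which $\Phi<\max\Phi$. On it $\chi$ is affine. The function $F$ vanishes at both ends, takes a negative value, and later takes a positive value. Thus $F'$ is negative, positive, and negative at three successive points. But by Eq.~(\ref{eq_sign}) the set $\{F'\leq0\}$ is a sublevel set of the convex function $\chi-\chi_*$, hence an interval. $\square$

\subsection{Explicit solution and proof of Theorem 2}

Let $\chi_*$ be concave on $[0,1]$. For any $y\geq0$ with $I_1(y)\leq\min\{\chi_*(0),1/T\}$, set
\begin{equation}
\chi(q)=\min\{I_1(y),\ \chi_*(q),\ (1-q)/T\}.
\label{eq_explicit}
\end{equation}
This function is concave, nonincreasing, and equal to $(1-q)/T$ near $1$, so it defines a measure $\zeta$. It has a plateau on $[0,q_0]$, follows $\chi_*$ on $(q_0,q_1)$, and is affine afterwards. Put $m^2=q_0-I_2(y)R'(q_0)$, or $m=0$ if $q_0=0$, so that $F(q_0)=0$.

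By Eq.~(\ref{eq_sign}), $F'\leq0$ everywhere, and $F'=0$ on $(q_0,q_1)$. It follows that $a=F(0)\geq0$, so $m$ is real, and that $\Phi$ is maximal on $[q_0,q_1]$. Equation~(\ref{eq_explicit}) is therefore the unique solution in the field $h=my$. On $(q_0,q_1)$,
\begin{equation}
x(q)=T\,\frac{R'''(q)\,I_2(y_*(q))^3}{2I_3(y_*(q))},
\label{eq_x}
\end{equation}
so the RSB is full whenever $q_0<q_1$. For ranks two and four, the scaling $x\propto T$ at fixed $q$ was found in Ref.~\onlinecite{VKL}.

For the smallest allowed $y$, either $y=0$ or $q_0=0$, so this choice gives $h=0$. As $y$ increases, $h$ varies continuously and tends to infinity. All fields are thus covered.

Note that $\chi_*(0)=1/T_g$. In zero field, $T\geq T_g$ gives $\chi=(1-q)/T$ and $m=Q=0$, while $T<T_g$ gives $y=y_g$. If in addition $d\geq5$ and $\Delta_B<1$, the plateau ends when $I_2(0)R''(q)=1$ or $q=1-T/T_c$, whichever comes first. This point maximizes the concave function in Eq.~(\ref{eq_m}). Theorem 2 follows.

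\section{Exact critical behavior}

We now prove Theorem 3. A tilde denotes the critical state, for which $\tilde a=0$, $\tilde q_0=0$, $\tilde\chi(0)=\chi_c$, and $R''(0)\leq W_c$. The letters $c$ and $c'$ denote positive constants that may change from line to line. For every $d\geq3$ (Appendix~\ref{appC}),
\begin{equation}
-W'=2I_3/I_2^3\geq c\qquad\text{on }(0,\chi_c).
\label{eq_strong}
\end{equation}
In the critical state Eq.~(\ref{eq_C}) gives
\begin{equation}
S(k)=\int_0^1\frac{W(\tilde\chi(q))\,dq}{[\epsilon(k)+\tilde y(q)]^2}.
\label{eq_S}
\end{equation}

\subsection{An atom at zero overlap}

Suppose that $w=\tilde\zeta(\{0\})>0$. Since $d\tilde y=\tilde xW\,dq/T$, Eq.~(\ref{eq_S}) becomes $S=T\int_0^\infty d\tilde y/[\tilde x(\epsilon+\tilde y)^2]$. The bounds on $S$ follow from $w\leq\tilde x\leq1$.

Next, $\tilde\chi(q)\leq\chi_c-wq/T$ and Eq.~(\ref{eq_strong}) give
\begin{equation}
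\tilde F'(q)\leq R''(q)-R''(0)-cq=-cq+{\rm O}(q^2).
\end{equation}
Hence $\tilde\Phi<0=\max\tilde\Phi$ on some interval $(0,2b]$. Let $(\zeta,m)$ be the solution in a small field $h>0$. As $h\to0$, $\zeta\to\tilde\zeta$ and $\Phi\to\tilde\Phi$ uniformly on $[0,2b]$. The part of the support of $\zeta$ in $[0,2b]$ is therefore nonempty and shrinks to zero. We show in three steps that
\begin{equation}
D(0)=I_1(0)-I_1(y)\asymp q_0 .
\label{eq_key}
\end{equation}

\emph{Lower bound.} On $[0,q_0]$ the function $\varphi=-F'=W_0-R''$ is nonnegative, decreasing, and concave. Thus $\varphi(0)(1-u/q_0)\leq\varphi(u)\leq\varphi(0)$. Since $F(q_0)=0$, we have $a=\int_0^{q_0}\varphi\,du$ and
\begin{equation}
\max\Phi-\Phi(0)=\int_0^{q_0}u\varphi(u)\,du\geq\frac{\varphi(0)q_0^2}6\geq\frac{aq_0}6 .
\end{equation}
Keep only the contribution of the atom of $\tilde\zeta$ in Eq.~(\ref{eq_compare}), and divide by $a>0$. This gives $D(0)\geq wq_0/(6T)$, and then, by Eq.~(\ref{eq_strong}),
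\begin{equation}
W_0-R''(0)\geq W_0-W_c\geq cq_0 .
\label{eq_stable}
\end{equation}

\emph{The point $q_0$ is isolated.} We claim that it is the only point of the support in $[0,2b]$. If $R''(0)<W_c$, then $F'\leq R''-W_c<0$ in a fixed neighborhood of zero, where $F$ can have only one root. If $R''(0)=W_c$, then (i) holds near zero for $d\geq5$ and (ii) holds near zero for $d\leq4$. By Lemmas 2 and 3, a second point would imply $W_0=R''(q_0)=R''(0)+{\rm O}(q_0^2)$. This contradicts Eq.~(\ref{eq_stable}).

\emph{Upper bound.} We now know that $D$ is affine on $[q_0,2b]$. Its affine continuation to $q=0$ differs from $D(0)$ by at most $q_0/T$. The value at zero of an affine function is bounded by a constant times its $L^2$ norm on $[b,2b]$. Equations~(\ref{eq_compare}) and (\ref{eq_strong}) give $\int D^2dq\leq c'aD(0)$. Altogether,
\begin{equation}
D(0)\leq q_0/T+c'\sqrt{aD(0)} .
\end{equation}
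Since $a\leq q_0W_0$ and $W_0$ is bounded, $D(0)\leq c'q_0$. This proves Eq.~(\ref{eq_key}).

To conclude, Eq.~(\ref{eq_edge}) reads
\begin{equation}
m^2W_0=q_0\big[W_0-R''(0)+{\rm O}(q_0^2)\big].
\end{equation}
The error term is negligible by Eq.~(\ref{eq_stable}). Dividing by $W_0$ and using Eq.~(\ref{eq_key}) gives Eq.~(\ref{eq_eosA}).

With the estimates of Appendix~\ref{appC}, class A has $m^2\asymp\sqrt y$, $y\ln(1/y)$, and $y$ for $d=3$, $d=4$, and $d\geq5$, as in the pure model. Class C has $m^2\asymp y^{3/2}$, $y^2\ln(1/y)$, and $y^2$ for $d=5$, $d=6$, and $d\geq7$. The values of $\delta$ follow from $h=my$.

\subsection{No atom at zero overlap}

If $w=0$, the support of $\tilde\zeta$ accumulates at zero. This excludes $\tilde F'(0)<0$, so $R''(0)=W_c$, which is the first assertion of (b).

Choose $b$ such that $R''(b)<\frac32R''(0)$ if $d\geq5$, or $R''(b)<\kappa_d$ if $d\leq4$. The inequality persists for nearby $R$, so $\chi_*$ remains concave on $[0,b]$. Fix a point $2q'\in(0,b)$ of the support of $\tilde\zeta$. By continuity, the solution at nearby $(T,h,R)$ has $q_0$ close to zero and a point of its support in $(q',b)$. Lemma 3 then gives
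\begin{equation}
1/I_2(y(q))=R''(q)\qquad\text{for }q_0\leq q\leq q'.
\label{eq_local}
\end{equation}
Together with Eq.~(\ref{eq_edge}), this is Eq.~(\ref{eq_eosB}). No information on $\zeta$ beyond $b$ has been used.

\emph{Dimensions $d\geq5$.} Multiply the critical $R$ by $1+t$, so that $\Delta_B=1+t$. Equation~(\ref{eq_eosB}) gives $m^2\asymp q_0^{p-1}$ and
\begin{equation}
\frac{I_2(0)}{I_2(y)}-1=t+{\cal A}\,q_0^{p-2}\,[1+{\rm o}(1)],\quad {\cal A}>0 .
\end{equation}
In zero field one finds $m\asymp(-t)^\beta$ for $t<0$ and $y\asymp t^\gamma$ for $t>0$, with
\begin{equation}
\beta=\frac{p-1}{2(p-2)},\qquad
\gamma=\begin{cases}2,&d=5,\\1,&d\geq7.\end{cases}
\end{equation}
In $d=6$, $\gamma=1$ up to a logarithm. At $t=0$ one has $y\asymp q_0^{\gamma(p-2)}$, so $\delta=1+\gamma/\beta$. In the same way $\tilde y(q)\asymp q^{\gamma(p-2)}$, and Eq.~(\ref{eq_S}) gives $\bar\eta=2/[\gamma(p-2)]$. The dependence on $p$ may be compared with the sequence of $N=\infty$ fixed points found near $d=4$ by Le Doussal and Wiese.\cite{ledoussal}

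\emph{Dimensions $d=3,4$.} For nearby models with $\Delta_2=0$ in zero field, Theorem 1 gives $m=0$, hence $q_0=0$, and Eq.~(\ref{eq_local}) gives $y=0$. By Eqs.~(\ref{eq_slope}) and (\ref{eq_strong}), $x(q)\leq c'R'''(q)\to0$ as $q\to0$. These models are thus again in class B, which is therefore open.

The range $q>q'$ contributes an exponentially small amount to Eq.~(\ref{eq_C}), by Eq.~(\ref{eq_gbound}). In $d=3$, Eq.~(\ref{eq_local}) gives
\begin{equation}
\sqrt{\tilde y(q)}\simeq\frac{R''(q)}{8\pi}\simeq\frac{p(p-1)\Delta_p}{8\pi}\,q^{p-2}.
\label{eq_y3}
\end{equation}
Substitute $q=u\{8\pi/[p(p-1)\Delta_p|r|]\}^{1/(p-2)}$. By Appendix~\ref{appC}, $g$ tends to $\exp(-u^{p-2})$ and is bounded by $4\exp(-cu^{p-2})$. Dominated convergence gives Eq.~(\ref{eq_qlro3}). Inserting Eq.~(\ref{eq_y3}) in Eq.~(\ref{eq_S}) gives $\bar\eta=(p-1)/(p-2)$. In a field, $m^2\asymp q_0$ and $y\asymp q_0^{2(p-2)}$, so $\delta=4p-7$.

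In $d=4$, let $q_r=(\ln|r|)^{-1/(p-2)}$. Here $\ln[1/\tilde y(q)]\asymp q^{-(p-2)}$ at small $q$. For $q\geq c'q_r$ with $c'$ large, $\tilde y(q)\geq1/|r|$, so $g\leq4\exp(-c\sqrt{|r|})$. For $q\leq cq_r$ with $c$ small,
\begin{equation}
1-g\leq R''(q)\int_k\frac{\min(2,k^2r^2)}{\epsilon(k)^2}\leq c'R''(q)\ln|r|\leq\frac12 .
\end{equation}
Since $0\leq g\leq1$, Eq.~(\ref{eq_qlro4}) follows. This completes the proof of Theorem 3.

\subsection{Where the three classes occur}
\label{sec_which}

Under the hypotheses of Theorem 2, suppose that $R''(0)=W_c$ and $T<T_c$. Then $\chi=\chi_*$ near zero, $x(q)\to0$ as $q\to0$, and the state is in class B. This covers the whole line $\Delta_B=1$ below $T_c$ for $d\geq5$ under (i). It also covers all weak disorder with $\Delta_2=0$ for $d=3,4$. At $T=T_c$ and $\Delta_B\leq1$, $\zeta$ is a single atom at zero. This gives class A for $\Delta_B<1$ and class C at the multicritical point $\Delta_B=1$.

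Class A also occurs deep inside the glassy region. Fix $T<T_c$ and consider the family $tR$, $t>0$.

For $d\geq5$, let $t_*=\sup\{t:m>0\}$. It is positive by Theorem 2(iii) and finite by Eq.~(\ref{eq_massless}). By continuity the state at $t_*$ is critical, and Eq.~(\ref{eq_massless}) shows that there
\begin{equation}
\Delta_B\leq\frac{T_c^2I_2(0)R''(0)}{2R(1/2)}.
\end{equation}
Whenever the right-hand side is below $1$, the transition from ferromagnet to spin glass is in class A, at every $T<T_c$. This is an open condition on $R$. For ranks two and four it is the inequality quoted in Sec.~\ref{sec_model}.

For $d=3,4$ and $\Delta_2=0$, let $t_*=\sup\{t:y=0\}$, which is again positive and finite. The state at $t_*$ is critical. It is not in class B, since that class is open. The infinite susceptibility therefore ends at a point of class A, beyond which lies a spin glass with exponentially decaying $C(r)$.

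\section{Comparison with the zero-temperature FRG}

The variance used in Ref.~\onlinecite{MT} is defined by $u=\lambda Y-\mu Y^3$ with $Y=R'(u)$. By Lagrange inversion it satisfies our assumptions when $4\lambda^3>27\mu>0$. Since $R'''/R''^3=6\mu Y$ is increasing, $R''R''''\geq3R'''^2$ and (i) holds. Wherever $q_0<q_1$, the explicit solution obeys Eq.~(\ref{eq_eosB}), which gives $m^2=2\mu Y^3$ and
\begin{equation}
I_2(h/m)=\lambda-\tfrac32(2\mu)^{1/3}m^{4/3}.
\end{equation}
This is the equation of state obtained there from the FRG. It is exact, and it holds unchanged at $T>0$.

The conclusions on spin-glass order differ. The quantity taken as the Edwards-Anderson parameter in Ref.~\onlinecite{MT} is $I_2R'(q_0)=q_0-m^2$. It describes only the most distant states, as is known for random manifolds,\cite{LMW} and it does vanish when $m=0$. Appendix D of Ref.~\onlinecite{MT} argues that all other overlaps lie within ${\rm O}(\sqrt T)$ of $q_0$. By Eq.~(\ref{eq_Q}), however, their mean tends to $1$ as $T\to0$.

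The discrepancy can be traced to a factor of $T$. In that appendix the inversion formula for ultrametric matrices\cite{MP} adds $[\Delta](u)$ to the mass. The off-diagonal self-energy is $\Delta/T$, so the shift should be $[\Delta](u)/T$. With this correction the differentiated marginality condition reads $uI_3=3\mu T\Delta$. This is exactly our Eq.~(\ref{eq_x}), with $u=x$ and $\Delta=Y$. The overlap varies by ${\rm O}(1)$ over a range $u={\rm O}(T)$.

The difference is not due to our use of spins of fixed length, as the following saddle-point calculation indicates; it is not part of the theorems. Take soft spins with bare mass $m_0^2$, quartic coupling $w_4$, and mean square length $N\ell$. The diagonal equation is $y(q_1)=m_0^2+w_4\ell/6-[R'(\ell)-R'(q_1)]/T$, with $\ell-q_1=TI_1(y(q_1))$. On the marginal branch, as $T\to0$, it becomes
\begin{equation}
m_0^2+\frac{w_4\ell}6=y_*(\ell)+\frac{I_1(y_*(\ell))}{I_2(y_*(\ell))}.
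\end{equation}
At $\ell=0$ this is the boundary of the glassy paramagnet of Ref.~\onlinecite{MT}. The right-hand side is even in $\ell$, so $Q=\ell$ grows linearly as $m_0^2$ is lowered past that boundary.

\section{Discussion}

At $N=\infty$, the random-anisotropy model below the pure Curie temperature is always a ferromagnet or a spin glass, and the passage from one to the other is continuous. Symmetry and dimension do not fix its exponents. If the overlap distribution extends continuously down to zero with no atom there, the equation of state is the marginal one, Eq.~(\ref{eq_eosB}). If zero overlap carries an atom, the critical isotherm and correlations are those of the pure model, except on $\Delta_B=1$. For classes A and C we have determined $\delta$ and $\bar\eta$, which do not depend on how the critical surface is approached, but not the thermal exponents.

Below four dimensions, the absence of QLRO found in Ref.~\onlinecite{MT} is confirmed when $\Delta_2>0$, and fails at weak disorder when $\Delta_2=0$. In the latter case the masses $y(q)$ reach zero as a power of $q$, and their superposition gives algebraic decay. A similar mechanism operates in the variational theory of the Bragg glass.\cite{GL} In $d=3$, Theorem 2 shows that a small $\Delta_2$ cuts off this decay at the length $y_g^{-1/2}\simeq4\pi/\Delta_2$.

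All our theorems take $N\to\infty$ before $L\to\infty$, and they do not settle the finite-$N$ problem. Renormalization at finite $N$ should generate a rank-two term, so we expect Eq.~(\ref{eq_qlro3}) to describe only an intermediate range of distances at large finite $N$. This would agree with the FRG.\cite{feldman,tissier} The low-temperature transition of class A relies on a gap in the overlap distribution, and whether it survives at finite $N$ is an open question.

\appendix

\section{Existence, uniqueness, and continuity}
\label{appA}

\emph{Bounds.} Let $L$ be finite, let $h>0$, and take the minimizer of (BK1). Since $a>0$, we have $q_0>0$, and $F(q_0)=0$ gives $m^2\leq q_0<1$. Thus $y(0)\geq h$. Since $1/I_2(y)\leq(y+4d)^2$, we also have $a\leq s+(h+4d)^2$. From $F(q_1)=0$ and $\chi(u)\leq(1-u)/T$,
\begin{equation}
T\Big[K\Big(\frac{1-q_1}T\Big)-K\Big(\frac1T\Big)\Big]\leq a+R'(1).
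\end{equation}
With $1/\chi-4d\leq K(\chi)\leq1/\chi$, this yields
\begin{equation}
\frac T{1-q_1}\leq T+4d+\frac{s+(h+4d)^2+R'(1)}T .
\label{eq_apriori}
\end{equation}
So $q_1$ stays away from $1$, uniformly in $L$ and locally uniformly in the parameters.

\emph{Existence.} Let $L\to\infty$ at fixed $h>0$. Along a subsequence $m$ converges and $\zeta$ converges weakly, so $\chi$ converges uniformly. The Riemann sums $I_n$ converge uniformly on $y\geq h$. Therefore $y(q)$ and $\Phi$ converge locally uniformly on $[0,1)$. The support condition can be written as $\int\Phi\,d\zeta\geq\Phi(q)$ for all $q$, and it passes to the limit. So do $h=my(0)$ and $\zeta([0,m^2))=0$. The limit is a solution obeying Eq.~(\ref{eq_apriori}).

Because $K$ and $W$ are continuous on $(0,\chi_c]$, the same argument applies to infinite-volume solutions along any convergent sequence of parameters. In particular it gives a solution at $h=0$.

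\emph{Uniqueness.} Take two solutions with the same parameters. If $h>0$, then $a=s+h^2/[y^2I_2(y)]$ increases with $\chi(0)$, because $y^2I_2(y)$ increases with $y$. If $h=0$, then $a>s$ only when $\chi(0)=\chi_c$. In both cases $(a-\tilde a)D(0)\leq0$. Equation~(\ref{eq_compare}) then forces $D=0$, so $\zeta=\tilde\zeta$.

The measure determines $m$. If $y>0$, then $m=h/y$. If $q_0=0$, then $m=0$. If $y=0$ and $q_0>0$, Eq.~(\ref{eq_edge}) implies $W_c>0$ and fixes $m$.

Compactness and uniqueness together give convergence as $L\to\infty$ and continuity in the parameters.

\section{Identification of the observables}
\label{appB}

We use the following elementary fact. Suppose that $f_N(t)$ is convex, that $\limsup f_N(t)\leq B(t)$, and that $f_N(t_0)\to B(t_0)$. If $B$ is differentiable at $t_0$, then $f_N'(t_0)\to B'(t_0)$. To see this, bound $f_N'(t_0)$ by the right and left difference quotients.

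Fix $L$ and $h,s>0$. By (BK1) and (BK2), we may take $B=\mathcal B[\zeta]$, with $\zeta$ frozen at the minimizer, for any parameter that enters $H$ linearly.

Varying $h$ shows that the magnetization is $h/y(0)$. Varying $\sqrt s$ and integrating by parts over the $b_i$ gives
\begin{equation}
\frac{1-Q}{2T^2}=\frac{\partial\mathcal B}{\partial s}=\frac{\chi(0)}{2T}.
\end{equation}

For the correlations, replace $\epsilon(k)$ by $\epsilon(k)+t\cos k\cdot r$, so that $\partial_tf_N=-C(r)/(2T)$ at $t=0$. A constant may be added to keep the dispersion nonnegative, since it shifts $f_N$ and $\mathcal B$ equally. At fixed $\chi$, one has $\partial_ty(q)=-g(r;y(q))$. The third and fourth terms of Eq.~(\ref{eq_B}) are jointly stationary in $y(q_*)$. Hence
\begin{equation}
\begin{aligned}
C(r)={}&m^2[1-g(r;y(0))]+\int_0^{q_*}g(r;y(q))\,dq\\
&+T\int_k\frac{\cos k\cdot r}{\epsilon(k)+y(q_*)} .
\end{aligned}
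\end{equation}
The last term is at most $1-q_*$ in absolute value. Letting $q_*\to1$, and using $y(q)=y(0)$ for $q\leq m^2$, gives Eq.~(\ref{eq_C}).

The limits $L\to\infty$, $s\to0$, and $h\to0$ follow from Appendix~\ref{appA} by dominated convergence. Here $|g|\leq1$, and $g$ is continuous at $y=0$, with $g(r;0)=1$ for $d\leq4$. This completes the proof of Lemma 1.

\section{Lattice integrals}
\label{appC}

The following estimates for $y\to0$ are standard. They follow from $\epsilon(k)\asymp k^2$ on the Brillouin zone and $\epsilon(k)\simeq k^2$ near zero. For $n=1,2$,
\begin{equation}
I_n(0)-I_n(y)\asymp\begin{cases}\sqrt y,&d=2n+1,\\ y\ln(1/y),&d=2n+2,\\ y,&d\geq2n+3.\end{cases}
\end{equation}
In $d=3$, rescaling $k$ by $\sqrt y$ and using dominated convergence gives, for $n\geq2$,
\begin{equation}
I_n(y)\simeq\frac{\Gamma(n-3/2)}{(4\pi)^{3/2}\Gamma(n)}\,y^{3/2-n}.
\end{equation}
Thus $I_2\simeq1/(8\pi\sqrt y)$, $I_2I_4/I_3^2\to2$, and $2I_3/I_2^3\to32\pi^2$. The same rescaling shows that $g(r;y)\to e^{-v}$ when $y\to0$ and $\sqrt y\,|r|\to v$.

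In $d=4$, $I_2\asymp\ln(1/y)$ and $I_n\asymp y^{2-n}$ for $n\geq3$, so both of the above ratios diverge. For $d\geq5$, $I_2(0)$ is finite, so $I_3/I_2^3$ stays away from zero as $y\to0$. In all dimensions $I_3/I_2^3\simeq y^3$ at large $y$. This proves Eq.~(\ref{eq_strong}).

Finally, $g\geq0$, because $I_2g$ is the convolution of two positive lattice Green functions. For an upper bound, shift the momentum conjugate to the largest component of $r$ by $\pm i\kappa$, where $\cosh\kappa=1+y/4$. The real part of $\epsilon+y$ stays above $\epsilon(k)+y/2$. Since $I_2(y/2)\leq4I_2(y)$,
\begin{equation}
0\leq g(r;y)\leq4\exp\big(-\kappa\max_\mu|r_\mu|\big),
\label{eq_gbound}
\end{equation}
with $\kappa\asymp\sqrt y$ at small $y$.

\end{document}
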